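# Unitary disk-like categories and higher Hilbert spaces, by blowing up string diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wesley proved that finite unitary disk-like 1- and 2-categories are equivalent to finite pre-2- and proto-3-Hilbert spaces, and that the complete ones correspond to finite 2- and 3-Hilbert spaces. We give a shorter proof, which treats both dimensions together and also yields the equivalence of functor categories. It needs no path integral, no strictification theorem and no choice of regular neighborhoods. The main new step is a blow-up construction, which joins any disk-like 1- or 2-category to the string diagram category of its skeleton by three strict functors.

## 1. Introduction

The local data of a unitary TQFT has a geometric description and an algebraic one. The geometric description starts from the disk-like $n$-categories of Morrison and Walker [MW], whose morphisms are fields on balls of arbitrary shape. The algebraic one uses the 2-Hilbert spaces of Baez [Bae] and the 3-Hilbert spaces of Chen, Ferrer, Hungar, Penneys and Sanford [CFHPS]. Wesley [Wes] equipped disk-like $n$-categories with a reflection structure and a positive sphere trace, and proved that the two descriptions agree for $n=1,2$. This article gives a simpler proof of his theorem.

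### 1.1. Earlier work

The proof in [Wes] rests on four appendices. Finiteness is deduced from Walker's handle construction of the path integral (Appendix A). A disk-like category is compared with string diagrams by inserting labels into parameterized regular neighborhoods. This calls for a weaker notion of functor (Appendix B) and a subcategory of liftable labels (Appendix C). The string diagrams themselves are formed after a strictification theorem (Appendix D).

We replace this machinery by two observations.

1. There is no need to fit the labels of a string diagram into the ball that carries it. One can enlarge the ball instead, replacing edges by strips and vertices by polygons. This *blow-up* is canonical, so it commutes strictly with every operation on fields.
2. Sphere traces on any disk-like category correspond bijectively to traces on its skeleton. This one statement supplies all the sphere traces we need and detects isometries. Together with its analog for the annulus, it also shows that the skeleton is finite.

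The second observation adapts known arguments. Cutting skein modules open goes back to Walker [Wal], and Costantino, Geer and Patureau-Mirand [CGP, §3] described functionals on the sphere and the annulus by traces in the setting of monoidal categories. The blow-up is a choice-free replacement for the functor $\mathcal L$ of [Wes]. In §6 we keep Wesley's overlay functor, which is based on the calculus of Chen and Penneys [CP], and his comparison transfors. We derive all their naturality conditions from a single lemma.

### 1.2. Outline and main results

Write $\mathfrak X_{\mathcal C}$ for the skeleton of $\mathcal C$, and $\mathcal C^{\mathfrak X}$ for the disk-like category of $\mathfrak X$-labeled string diagrams. Theorems A and B are the first three theorems of [Wes, §1.4].

**Theorem A.** *Let $n=1$ (resp. $n=2$). The constructions $\mathcal C\mapsto\mathfrak X_{\mathcal C}$ and $\mathfrak X\mapsto\mathcal C^{\mathfrak X}$ are mutually inverse, up to isometric equivalence, between finite unitary disk-like $n$-categories and finite pre-2-Hilbert spaces (resp. finite proto-3-Hilbert spaces). Under this correspondence the complete disk-like $n$-categories are exactly the finite $(n+1)$-Hilbert spaces.*

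**Theorem B.** *Let $\mathfrak X,\mathfrak Y$ be finite pre-2-Hilbert spaces, or finite proto-3-Hilbert spaces. There is a canonical isometric weak equivalence*
$$\mathcal C^{\operatorname{Hom}(\mathfrak X\to\mathfrak Y)}\longrightarrow \mathcal H om(\mathcal C^{\mathfrak X}\to\mathcal C^{\mathfrak Y}),$$
*and the skeleton of the right side is isometrically equivalent to $\operatorname{Hom}(\mathfrak X\to\mathfrak Y)$.*

The blow-up gives the round trip in a stronger form than in [Wes], where one leg is an unrestricted functor.

**Theorem C.** *For every disk-like 1- or 2-category $\mathcal C$ with reflection structure, there are strict weak equivalences*
$$\mathcal C\longrightarrow\mathcal B\longleftarrow\mathcal P\longrightarrow\mathcal C^{\mathfrak X_{\mathcal C}}.$$
*If $\mathcal C$ is unitary, then so are $\mathcal B$ and $\mathcal P$, and the three functors are isometric.*

We take only definitions from [Wes]. We cite three outside inputs, all also used there: the Morrison–Walker skeleton (§3.1), the planar graphical calculus (§4), and the purely algebraic Facts 2.1.

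In §2 we fix terminology. In §3 we study the skeleton, and in §4 string diagrams. Theorems C, B and A are proved in §§5, 6 and 7.

## 2. Overview: $n=1$ and $n=2$

Throughout, $n\in\{1,2\}$ and $I=[-1,1]$. Manifolds are compact, oriented and PL, and homeomorphisms preserve orientation. Our 2-categories are weak, 1-morphisms compose from left to right, and spaces of $n$-morphisms are finite-dimensional.

### 2.1. Disk-like $n$-categories

A disk-like $n$-category $\mathcal C$ assigns a set $\mathcal C(W)$ of *fields* to each $k$-ball $W$, for $k\le n$. There are five *operations* on fields: homeomorphisms, boundary, gluing, pullback along pinched products, and reflection $\xi\mapsto\bar\xi\in\mathcal C(\overline W)$. Pullbacks are called *product* fields, and pullbacks of 0-fields are called *constant*. The axioms [Wes, §§2.2–2.3] fall into three groups.

- The operations are compatible with one another, and gluing is associative and injective.
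- Every field has a *string locus*, and splits along each splitting transverse to it.
- The *local relations* among $n$-fields form an ideal under gluing and are preserved by homeomorphisms and reflection. Modulo local relations, a field is unchanged by isotopies that fix its boundary field, and by attaching product collars.

A field on a general manifold is a compatibly labeled ball decomposition, up to gluing balls together. Let $A(M;c)$ be the span of the fields on an $n$-manifold $M$ with boundary $c$, modulo local relations. It is finite-dimensional when $M$ is a ball, and $\mathcal C$ is *finite* if this holds for every $M$.

For a ball $D$, the Alexander trick shows that $A(D;c)$ depends only on $(\partial D,c)$. We write it as $A(c)$.

A functional $\Phi$ on $A(S^n)$ is a *sphere trace* if $\Phi(\bar f\bullet f)>0$ for every nonzero $f\in A(c)$, where $\bullet$ denotes gluing. A *unitary* disk-like $n$-category is one equipped with a sphere trace.

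### 2.2. Higher Hilbert spaces

For $n=1$, let $\mathfrak X$ be a linear dagger category. A *weight* is a family of functionals $t$ on its endomorphism algebras with $t(fg)=t(gf)$.

For $n=2$, let $\mathfrak X$ be a pivotal dagger 2-category, that is, a dagger 2-category with a unitary adjoint functor $\vee$. An endomorphism $f$ of $X\colon a\to b$ has traces $\operatorname{tr}_Lf\in\operatorname{End}(1_a)$ and $\operatorname{tr}_Rf\in\operatorname{End}(1_b)$. A *weight* is a family of functionals $\Psi_a$ on $\operatorname{End}(1_a)$ with
$$\Psi_a(\operatorname{tr}_Lf)=\Psi_b(\operatorname{tr}_Rf)=:t(f).$$
Then $t$ is cyclic, and is unchanged by partial traces and by $f\mapsto f^\vee$.

A weight is *positive* if $t(f^\dagger f)>0$ for all $f\ne0$. A *pre-2-Hilbert space* ($n=1$) or *proto-3-Hilbert space* ($n=2$) is an $\mathfrak X$ with a positive weight.

The usual definition imposes a $\mathrm C^*$-condition and, for $n=2$, asks for positivity only on $\operatorname{End}(1_a)$. It is equivalent to ours. A positive weight makes each linking algebra a Hilbert space on which it acts faithfully by a $*$-representation. Conversely, $\operatorname{tr}_L(f^\dagger f)=g^\dagger g$ for the mate $g=(f\otimes\mathrm{id})\circ\mathrm{coev}$ of $f$.

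A $\mathrm C^*$-category is *finite* if its completion has finitely many simple objects up to isomorphism. For $n=2$, a *point* is a pair $(a,p)$ with $p$ a minimal projection in the commutative algebra $\operatorname{End}(1_a)$. Points $(a,p)$ and $(b,q)$ lie in the same *component* if $p\otimes\mathrm{id}_X\otimes q\neq0$ for some $X$. A proto-3-Hilbert space is *finite* if its hom categories are finite and it has finitely many components.

Functors preserve $\dagger$ and, for $n=2$, preserve $\vee$ unitarily. A *unitary equivalence* of objects in a 2-category is a 1-morphism whose $\mathrm{ev}$ and $\mathrm{coev}$ are unitary. A functor is an *equivalence* if it is bijective on spaces of $n$-morphisms and surjective on objects and hom categories up to unitary equivalence. It is *isometric* if it preserves weights.

Weights transfer uniquely along equivalences, and positivity and finiteness are preserved. To define the weight at an object outside the image, conjugate by a unitary equivalence to an object in the image. The trace identity shows that the choice does not matter.

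The $(n+1)$-Hilbert spaces are the complete pre-2- or proto-3-Hilbert spaces [CFHPS], and completeness is invariant under isometric equivalence. Write $\widehat{\mathfrak X}$ for the completion. For $n=2$ it is formed by completing the hom categories, adjoining Hilbert direct sums, and splitting $\mathrm H^*$-monads.

**Facts 2.1.** *Let $\mathfrak X,\mathfrak Y$ be finite. Put $\operatorname{Rep}(\mathfrak X)=\operatorname{Hom}(\mathfrak X\to n\mathsf{Hilb})$, where $1\mathsf{Hilb}=\mathsf{Hilb}$.*

1. *Functors, natural transformations and modifications form a pre-2- or proto-3-Hilbert space $\operatorname{Hom}(\mathfrak X\to\mathfrak Y)$. For $n=2$, naturators are required to be unitary. Composition, daggers and adjoints are componentwise, and the weight is restricted from $\operatorname{Hom}(\widehat{\mathfrak X}\to\widehat{\mathfrak Y})$.* See [CFHPS, §2], [Ver], [FHPW, §5].
2. *The completion $\widehat{\mathfrak X}$ is a finite $(n+1)$-Hilbert space, and restriction $\operatorname{Rep}(\widehat{\mathfrak X})\to\operatorname{Rep}(\mathfrak X)$ is an equivalence.* This is the universal property of completion; see [CFHPS, Props. 4.28, 4.43, 4.44].
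3. *If $\mathfrak X$ is complete, the Yoneda embedding $\mathfrak X\to\operatorname{Rep}(\mathfrak X^{\mathrm{op}})$ is an isometric equivalence.* See [CFHPS, §2] and [FHPW, Thm. D].

Here $\mathrm{op}$ reverses 1-morphisms. The restriction in (2) is isometric by the definition of the weight, so
$$\operatorname{Rep}(\mathfrak X^{\mathrm{op}})\cong^\dagger\widehat{\mathfrak X}.\tag{2.1}$$

### 2.3. Disk-like functors and equivalences

A *strict functor* (a disk-like functor in [Wes]) sends fields to fields, commutes with the five operations, and preserves local relations.

An *unrestricted functor* [Wes, App. B] has values $\mathcal F(\xi,\Theta)$ that depend on an auxiliary datum $\Theta$. We need only its formal properties. The datum is unique for 0-fields. The five operations act on the data, and $\mathcal F$ commutes with them. The induced linear maps $A(c)\to A(\mathcal F(c,\Theta))$ depend only on the datum on the boundary. We allow unrestricted functors in hypotheses, but never construct one.

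Two $(n-1)$-fields are *unitarily equivalent* if they are joined by an $n$-field class $u$ for which $u^\dagger u$ and $uu^\dagger$ are products. For $n=2$, two 0-fields are unitarily equivalent if they are joined by a 1-field whose two circular bubbles equal the constant fields.

A functor is a *weak equivalence* if it is bijective on each $A(c)$ and, for $k<n$, hits every $k$-field with boundary in its image up to unitary equivalence. It is *isometric* if it preserves the sphere trace. We write $\mathcal C\cong^\dagger\mathcal D$ for a zig-zag of isometric weak equivalences.

## 3. From disk-like to traditional

### 3.1. The skeleton

**Construction 3.1** ([MW, App. C]). The objects of $\mathfrak X_{\mathcal C}$ are the 0-fields. For $n=1$, the morphisms $a\to b$ form the space $A(\bar a\sqcup b)$. For $n=2$, the 1-morphisms are the fields on $I$, and the 2-morphisms $X\Rightarrow Y$ form the space $A(\bar X\cup Y)$ of a bigon. Composition is gluing, and identities are products. The adjoint $X^\vee$ is the mirror image of $X$. Associators, unitors, evaluations and coevaluations are product fields with suitably parameterized boundary. We let $f^\dagger$ be the mirror image of $f$.

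Morrison and Walker show that this is a category, respectively a pivotal 2-category. The following description of its operations is what we shall use.

**Facts 3.2.** Let $n=2$, and let $c$ be glued from $X_1,\dots,X_k$ (reversed), from $Y_1,\dots,Y_l$, and from constant intervals. Associators and unitors give a canonical isomorphism
$$A(c)\cong\mathfrak X_{\mathcal C}(X_1\otimes\dots\otimes X_k\Rightarrow Y_1\otimes\dots\otimes Y_l).$$
Under these isomorphisms:

- gluing two disks along an arc is composition, after whiskering;
- moving the points that divide source from target is taking a mate;
- zipping up the two sides of a bigon from one end is a partial trace.

Indeed, in each case the algebraic operation differs from the geometric one only by product fields attached along arcs, which are collars.

Reflection reverses vertical composition and preserves horizontal composition. It turns associators, unitors and reparameterizations into their inverses, so these are unitary. Finally, $f^\vee$ is the vector $f$ with source and target exchanged, so $\vee$ commutes with $\dagger$. Hence $\mathfrak X_{\mathcal C}$ is a dagger category for $n=1$, and a pivotal dagger 2-category for $n=2$.

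### 3.2. Sphere traces

For an $n$-endomorphism $f$, let $\operatorname{cl}(f)\in A(S^n)$ be $f$ glued to an identity along its entire boundary.

**Proposition 3.3.** *For any $\mathcal C$, the closures span $A(S^n)$, and $\Phi\mapsto t=\Phi\circ\operatorname{cl}$ is a linear bijection from $A(S^n)^*$ to the weights on $\mathfrak X_{\mathcal C}$. Sphere traces correspond to positive weights.*

*Proof.* Removing collars gives
$$\bar f\bullet g=\operatorname{cl}(f^\dagger g),\qquad \operatorname{cl}(fg)=\operatorname{cl}(gf),$$
and for $n=2$ also $\operatorname{cl}(f)=\operatorname{cl}(\operatorname{tr}_Lf)=\operatorname{cl}(\operatorname{tr}_Rf)$. So $t$ is a weight. Every $A(c)$ is a space of $n$-morphisms, so the two positivity conditions agree.

*Injectivity.* Represent a field $\alpha$ on $S^n$ by a labeled ball decomposition. Call a *wall* a division point if $n=1$, and an arc made of edges of the decomposition if $n=2$. Cutting along a wall $\gamma$ leaves a ball, and the field on it is an endomorphism $f_\gamma$ of $\alpha|_\gamma$. Inserting a collar along $\gamma$ shows that $[\alpha]=\operatorname{cl}(f_\gamma)$. So the closures span.

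*Surjectivity.* Given a weight $t$, put $\Phi(\alpha)=t(f_\gamma)$. We check that this is independent of $\gamma$.

- If $\gamma$ and $\gamma'$ together cut the sphere into two balls, then $f_\gamma=gh$ and $f_{\gamma'}=hg$ for some $g,h$. This settles $n=1$.
- Reversing an arc replaces $f_\gamma$ by $f_\gamma^\vee$, and passing to a subarc replaces it by a partial trace.

None of these changes affects $t$. Two adjacent edges either form an arc or cut the sphere in two, so they give the same value. The edges form a connected graph, so all walls give the same value.

A wall of a coarser decomposition is a wall of a finer one, so $\Phi$ is well defined on fields. A local relation supported in one ball gives $f_\gamma=0$, so $\Phi$ descends to $A(S^n)$. Clearly $\Phi(\operatorname{cl}f)=t(f)$. ∎

### 3.3. Finiteness

**Proposition 3.4.** *A unitary disk-like $n$-category $\mathcal C$ is finite if and only if $\mathfrak X_{\mathcal C}$ is finite.*

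*Proof.* We first assume that $\mathcal C$ is finite.

*Simple objects.* Let $s_1,\dots,s_N$ be non-isomorphic simple objects in the completion of a $\mathrm C^*$-category. For $f\in\operatorname{End}(X)$, let $\tau_i(f)$ be the trace of $f\circ-$ on $\operatorname{Hom}(s_i\to X)$. The $\tau_i$ are cyclic and linearly independent. For $n=1$, Proposition 3.3 now gives $N\le\dim A(S^1)$.

For $n=2$, apply this to $\mathfrak X_{\mathcal C}(a\to b)$, and let $M$ be an annulus with constant boundary fields $a$ and $b$. Cut a field on $M$ along an arc $\gamma$ that joins the two boundary circles and is transverse to the string loci. The result is an endomorphism $f_\gamma$ in $\mathfrak X_{\mathcal C}(a\to b)$, and every endomorphism is a linear combination of these.

Disjoint arcs give $gh$ and $hg$. Any two such arcs are joined by a chain in which consecutive arcs are disjoint: subdivide an isotopy and perturb. So $\tau_i(f_\gamma)$ is independent of $\gamma$. It vanishes on local relations, because an embedded disk cannot separate the boundary circles and so misses some $\gamma$. We obtain $N$ independent functionals on $A(M;a,b)$, which bounds $N$.

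*Components.* For a component $K$, let $z_a$ be the sum of the $p$ with $(a,p)\in K$. For every $X\colon a\to b$,
$$z_a\otimes\mathrm{id}_X=z_a\otimes\mathrm{id}_X\otimes z_b=\mathrm{id}_X\otimes z_b.$$
Hence $\Psi_a(z_a\,\cdot\,)$ is a weight. These weights are nonzero and have disjoint supports as $K$ varies. By Proposition 3.3, there are at most $\dim A(S^2)$ components.

Now assume that $\mathfrak X_{\mathcal C}$ is finite. It suffices to bound $A(M;c)$ for connected $M$ other than a ball.

*Circles, and surfaces with boundary.* Choose a point $\gamma$ of the circle, or a nonseparating proper arc $\gamma$ at whose ends $c$ splits. By general position, $A(M;c)$ is spanned by fields that split along $\gamma$. Their restrictions to $\gamma$ are objects $X$ of one finite $\mathrm C^*$-category.

Choose a finite set $R$ of its objects containing every simple object as a summand. Then each $\mathrm{id}_X$ is a sum of morphisms that factor through members of $R$. Insert a collar $\mathrm{id}_X$ along $\gamma$, expand it in this way, and cut through the middle. This shows that $A(M;c)$ is spanned by the images of the spaces
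$$A(M';\,c\cup\bar r\cup r),\qquad r\in R,$$
where $M'$ is $M$ cut along $\gamma$. Conclude by induction on the first Betti number.

*Closed surfaces.* Choose a point $(b_j,q_j)$ in each component. After inserting a unitor and its inverse, any field contains a constant disk, say with label $a$. This disk is $\mathrm{id}_{1_a}=\sum p$, summed over minimal projections.

For each $p$, choose $j$ and $X$ with $e=p\otimes\mathrm{id}_X\otimes q_j\neq0$. Then $\operatorname{tr}_Le$ lies in $p\operatorname{End}(1_a)=\mathbb Cp$, and it is nonzero because $t(e)>0$. So $p$ is a multiple of an $X$-loop around $q_j$, and is therefore a combination of fields containing a constant disk labeled $b_j$. Isotope that disk to a fixed disk $D$. Then $A(M)$ is spanned by the images of the finitely many spaces $A(M\smallsetminus\operatorname{int}D;\,b_j\times S^1)$, which are finite-dimensional by the previous step. ∎

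### 3.4. Equivalences

**Lemma 3.5.** *A weak equivalence of unitary disk-like $n$-categories, strict or unrestricted, induces an equivalence of skeletons. Conversely, a strict functor that induces an equivalence of skeletons is a weak equivalence. In the unitary case, the functor is isometric if and only if the induced equivalence is.*

*Proof.* The skeleton is built from the five operations, so a strict functor induces a functor of skeletons. For $n=1$, so does an unrestricted functor.

For an unrestricted $\mathcal F$ and $n=2$, let $\mathfrak X^+$ have the objects and 2-morphisms of $\mathfrak X_{\mathcal C}$, but pairs $(X,\Theta)$ as 1-morphisms. Forgetting $\Theta$ is an equivalence $\mathfrak X^+\to\mathfrak X_{\mathcal C}$. Since $\mathcal F$ commutes with the operations, it defines a functor on $\mathfrak X^+$.

The definitions of weak equivalence and of equivalence now match term by term, except for objects when $n=2$. There the bubble conditions on $X\colon a\to b$ read
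$$\mathrm{coev}^\dagger\mathrm{coev}=1,\qquad \mathrm{ev}\,\mathrm{ev}^\dagger=1.$$
They hold if $\mathrm{ev}$ and $\mathrm{coev}$ are unitary. Conversely, if they hold, then $e=\mathrm{coev}\,\mathrm{coev}^\dagger$ is a projection on $X\otimes X^\vee$. The left trace of $e$ is one bubble, and that of the identity is two nested bubbles. Both equal $1$, so $t(\mathrm{id}-e)=0$, and positivity gives $e=\mathrm{id}$. The same argument applies to $\mathrm{ev}$.

Finally, $\mathcal F$ commutes with $\operatorname{cl}$, and closures span. This proves the last assertion. ∎

## 4. From traditional to disk-like

A *graph* in a 0-ball is empty. A graph in a 1-manifold is a finite set of co-oriented interior points. A graph in a disk is a finite PL graph with co-oriented edges, transverse to the boundary, in which closed edges are allowed. Each interior vertex has a *marking*, which divides its half-edges into a source list and a target list.

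**Construction 4.1.** A field of $\mathcal C^{\mathfrak X}$ is a graph whose strata of codimension $k$ are labeled by $k$-morphisms of $\mathfrak X$. The operations act stratum by stratum. Reflection keeps co-orientations and the labels of codimension at most one. At a vertex in a disk, it exchanges source and target and applies $\dagger$.

A diagram on an interval *evaluates* to the composite of its labels. A point whose co-orientation opposes the orientation contributes $f^\dagger$ if $n=1$, and $X^\vee$ if $n=2$. A diagram on a disk, with its boundary divided into source and target, evaluates to a 2-morphism by the planar graphical calculus.

We use the standard properties of this calculus; see [TV, Ch. 2], [FSY, §2] and, for daggers, [Pen]. Evaluation is invariant under isotopy rel boundary. It takes stacking and juxtaposition to composition, redividing the boundary to taking mates, and reflection to $\dagger$. It also commutes with functors. No strictness is needed, since the coherence isomorphisms are canonical and unitary.

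The local relations of $\mathcal C^{\mathfrak X}$ are the kernel of evaluation. The properties just listed are the axioms for local relations, and the graph of a diagram is a string locus. So $\mathcal C^{\mathfrak X}$ is disk-like.

Every morphism $x$ is the value of a one-vertex diagram $\langle x\rangle$. Hence
$$\operatorname{eval}\colon\mathfrak X_{\mathcal C^{\mathfrak X}}\longrightarrow\mathfrak X$$
is an equivalence that is the identity on objects, with section $\langle-\rangle$.

A functor $F\colon\mathfrak X\to\mathfrak Y$ gives a strict functor $\mathcal C^F$. It applies $F$ to the labels, and conjugates vertex labels by the unitary coherence data of $F$. Evaluation identifies the functor it induces on skeletons with $F$.

**Proposition 4.2.** *If $\mathfrak X$ has a positive weight, then $\mathcal C^{\mathfrak X}$ has a unique sphere trace for which $\operatorname{eval}$ is isometric. It is finite if $\mathfrak X$ is. If $F$ is an isometric equivalence, then $\mathcal C^F$ is an isometric weak equivalence.*

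*Proof.* Transfer the weight along $\operatorname{eval}$, and apply Propositions 3.3 and 3.4 and Lemma 3.5. ∎

**Remark 4.3.** For $n=2$, [Wes] first replaces $\mathfrak X$ by a strict model, and identifies diagrams that differ by identity-labeled strata. Neither step changes the skeleton up to isometric equivalence, so by Lemma 3.5 the two models are isometrically weakly equivalent. The arguments of §6 apply to either model, provided that in his one uses strictly unital functors.

## 5. The round-trip equivalence

Fix $\mathcal C$, and put $\mathfrak X=\mathfrak X_{\mathcal C}$. In this section, graphs in disks have no isolated vertices.

### 5.1. Blow-ups

**Construction 5.1.** For a graph $\Gamma$ in $W$, define the *blow-up* $W_\Gamma$ as follows.

- If $\dim W=0$, put $W_\Gamma=W$.
- If $\dim W=1$, replace each point of $\Gamma$ by a copy of $I$, directed by the co-orientation.
- If $W$ is a disk, cut it along $\Gamma$. Glue a strip $e\times I$ between the two copies of each edge $e$, with $I$ directed by the co-orientation. At each interior vertex the ends of the strips form a circle. Fill this circle with its cone.

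Collapsing the inserted intervals and cones defines a PL map $q\colon W_\Gamma\to W$. A regular neighborhood of $\Gamma$ and its preimage consist of vertex disks and edge bands with the same incidences, and elsewhere $q$ is a homeomorphism. So $W_\Gamma$ is homeomorphic to $W$.

No choices were made, and the following properties are immediate.

- **(B1)** Homeomorphisms lift functorially to blow-ups, and blowing up commutes with reversing orientation.
- **(B2)** $\partial(W_\Gamma)=(\partial W)_{\partial\Gamma}$.
- **(B3)** A splitting of $W$ transverse to $\Gamma$ lifts to a splitting of $W_\Gamma$ into the blow-ups of the pieces.
- **(B4)** A pinched product $\pi\colon E\to W$ lifts to a pinched product $E_{\pi^{-1}\Gamma}\to W_\Gamma$.

**Construction 5.2.** Define
$$\mathcal B(W)=\bigsqcup_\Gamma\mathcal C(W_\Gamma).$$
The five operations are those of $\mathcal C$, applied through (B1)–(B4). Since 1-fields split at all but finitely many points, the same formula describes the fields of $\mathcal B$ on a circle.

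Let $(\Gamma,\alpha)$ be an $n$-field with boundary $(B,c)$. By (B2), the class
$$\kappa(\Gamma,\alpha)=[\alpha]\in A_{\mathcal C}(c)$$
lies in a space that depends only on the boundary field. The local relations of $\mathcal B$ are the kernel of $\kappa$.

**Lemma 5.3.** *$\mathcal B$ is a disk-like $n$-category, and $\kappa$ induces isomorphisms $A_{\mathcal B}(B,c)\cong A_{\mathcal C}(c)$.*

*Proof.* *Operations.* Each compatibility between the operations is the same axiom of $\mathcal C$, applied to blow-ups. Gluing is injective because a glued graph determines its two halves, and gluing in $\mathcal C$ is injective.

*Splitting.* Let $S$ be a string locus of $\alpha$. In dimension one, $\Gamma\cup q(S)$ is a string locus of $(\Gamma,\alpha)$. In dimension two, triangulate so that $q$ is simplicial and $S$ and $\Gamma$ are subcomplexes. Consider a splitting of $W$ transverse to the 1-skeleton. Its lift avoids all vertices of $W_\Gamma$ and crosses edges transversely, so $\alpha$ splits along it. Thus the 1-skeleton of $W$ is a string locus.

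*Local relations.* The map $\kappa$ commutes with gluing, homeomorphisms and reflection, so its kernel is an ideal preserved by the last two. A collar lifts to a collar. An isotopy that fixes $(B,c)$ fixes the finite set $B$ pointwise. It therefore lifts to an isotopy of the blown-up boundary that fixes $c$, and this acts trivially on $A_{\mathcal C}(c)$.

Finally, $B$ extends to a graph in the disk by short edges ending at univalent vertices. So $\kappa$ is onto. ∎

Taking $\Gamma=\varnothing$ defines a strict functor $\iota\colon\mathcal C\to\mathcal B$.

### 5.2. Diagrams labeled by fields

**Construction 5.4.** A field of $\mathcal P$ is a graph with the following labels:

- a 0-field of $\mathcal C$ on each region;
- a field on $I$, with matching ends, on each stratum of codimension one;
- at each vertex in a disk, a field on its cone, with boundary given by the adjacent edge labels.

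The operations act stratum by stratum, as for $\mathcal C^{\mathfrak X}$. There are two maps that commute with them.

The map $\lambda\colon\mathcal P\to\mathcal C^{\mathfrak X}$ replaces each $n$-field label by its class. For $n=2$, this class is a 2-morphism by Facts 3.2 and the marking.

The map $\beta\colon\mathcal P\to\mathcal B$ keeps the graph and fills its blow-up. It puts constant fields on the regions, the labels on the inserted intervals and cones, and products of the edge labels on the strips.

Define the local relations of $\mathcal P$ to be the preimage under $\lambda$ of those of $\mathcal C^{\mathfrak X}$. Then $\mathcal P$ is disk-like, for the same reasons as $\mathcal C^{\mathfrak X}$.

**Lemma 5.5.** *For every $n$-field $\xi$ of $\mathcal P$, we have $\kappa(\beta\xi)=\operatorname{eval}(\lambda\xi)$, where for $n=2$ the two sides are compared by Facts 3.2.*

*Proof.* For $n=1$, delete the constant intervals, which are collars.

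For $n=2$, both sides are invariant under isotopy rel boundary. By Facts 3.2, both take stacking to composition and adding a vertical strand to whiskering. Every diagram is isotopic to a stack of slices, each containing vertical strands and at most one upright vertex, cup or cap.

For a single vertex, $\beta\xi$ is its label with collars attached. For a single strand, cup or cap, $\beta\xi$ is a product field bordered by constant regions. That field is by definition the corresponding identity, evaluation or coevaluation of $\mathfrak X$, or its dagger. ∎

In particular, $\beta$ preserves local relations, so it is a strict functor.

*Proof of Theorem C.* All three functors are the identity on 0-fields. We show that they induce equivalences of skeletons.

*The functor $\iota$.* It is bijective on each $A(c)$ by Lemma 5.3. For $n=2$, let $(B,\sigma)$ be a 1-morphism of $\mathcal B$, and choose a homeomorphism $\varphi\colon I_B\to I$. The reparameterized product field from $\sigma$ to $\varphi_*\sigma$ is unitary. Through $\kappa$, it is a unitary from $(B,\sigma)$ to $\iota(\varphi_*\sigma)$.

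*The functor $\lambda$.* It is the identity below dimension $n$, and it is injective on each $A(c)$ by definition. It is surjective because one-vertex diagrams span, and their labels are linear combinations of classes of fields. If the vertex is isolated, first attach an edge labeled $1_a$ to it.

*The functor $\beta$.* It is bijective on each $A(c)$ by Lemmas 5.3 and 5.5 and the previous step. For $n=2$, the blow-up $\beta\langle X\rangle$ carries $X$ between two constant intervals. So it is unitarily equivalent to $\iota X$, and every 1-morphism of $\mathcal B$ is unitarily equivalent to some $\iota X$.

By Lemma 3.5, the three functors are weak equivalences. If $\mathcal C$ is unitary, transfer its weight along the zig-zag and apply Proposition 3.3. By Lemma 5.5, the resulting identification of $\operatorname{End}(a)$, or of $\operatorname{End}(1_a)$, between the two ends is $\operatorname{eval}$. So the trace obtained on $\mathcal C^{\mathfrak X}$ is that of Proposition 4.2. Lemma 3.5 shows that the functors are isometric. ∎

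## 6. Functoriality and the functor-category equivalence

### 6.1. Transfors

Fix finite $\mathfrak X$ and $\mathfrak Y$, and put $\mathcal H=\mathcal H om(\mathcal C^{\mathfrak X}\to\mathcal C^{\mathfrak Y})$. We recall its definition from [Wes, §2.6].

The 0-fields of $\mathcal H$ are the strict functors. A field on an $\ell$-ball $Q$ is a *transfor* $T$. It consists of a boundary $\partial T$ and, for each $k$-field $\xi$ on a ball $W$ with $k+\ell\le n$, a field $T(\xi)$ on $W\times Q$. These fields are compatible with $\partial T$ and with the five operations on $\xi$. There are two further axioms.

- *Tameness.* The string loci in the $Q$-direction can be chosen independently of $\xi$.
- *Naturality.* Let $k+\ell=n+1$, and split $\partial\xi$ and $\partial T$ into halves, lying over $W_1,W_2$ and $Q_1,Q_2$. Then the two hemispheres $(W_i\times Q)\cup(W\times Q_i)$ of $\partial(W\times Q)$ carry the same vector, after reflecting one of them.

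The operations on transfors are pointwise. A combination of $n$-fields is a local relation if its value at every object is one.

We never cut a transfor open. The results of §3 that we apply to $\mathcal H$, namely §3.1, Proposition 3.3 and Lemma 3.5, use neither string loci nor injectivity of gluing.

Let $\mathfrak X'$ be the skeleton of $\mathcal C^{\mathfrak X}$. A strict functor $\mathcal F$ gives a functor
$$R\mathcal F=\operatorname{eval}\circ\,\mathfrak X_{\mathcal F}\colon\mathfrak X'\to\mathfrak Y.$$
The equivalence $\operatorname{eval}\colon\mathfrak X'\to\mathfrak X$ and its section identify $\operatorname{Hom}(\mathfrak X'\to\mathfrak Y)$ with $\operatorname{Hom}(\mathfrak X\to\mathfrak Y)$, without changing any component at an object. We use this identification freely. Under it, $R\mathcal C^F$ becomes $F$.

For $n=2$ we also need a remark on a natural transformation $\eta$. Naturality with respect to $\mathrm{ev}_X$ and $\mathrm{coev}_X$ says that a mate of $\eta_{X^\vee}$ is inverse to $\eta_X$. In particular, invertibility is automatic. The mirror image of the square $\eta_X$ is the corresponding mate of $\eta_X^\dagger$. Hence, as in [Ver],
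$$\eta_X\text{ is unitary}\iff\eta_{X^\vee}\text{ is the mirror image of }\eta_X.\tag{6.1}$$

**Lemma 6.1.** *Let $T$ satisfy every axiom of a transfor on $I$, or on the bigon, except possibly naturality. Let $RT$ be the family of evaluations $\operatorname{eval}T(\xi)$. Then $T$ is natural if and only if $RT$ is a natural transformation, respectively a modification.*

*Proof.* For $n=1$, the axiom consists of the naturality squares of $\operatorname{eval}\xi$ and its dagger. Let $n=2$.

*Intervals.* Compatibility with gluing and products gives the composition and unit axioms for $RT$. A disk $W$ with a splitting of its boundary is homeomorphic to the standard bigon. So the naturality axiom says exactly that $RT$ is natural with respect to all 2-morphisms of $\mathfrak X'$. In that case, compatibility with reflection and (6.1) make the naturators unitary.

*Bigons.* For the standard splitting of $\partial Q$, the axiom at $\xi$ is the modification identity at $\xi$ or $\xi^\vee$. Another splitting replaces the components of $RT$ by their mates. Adjoints of transformations are componentwise, so a family is a modification if and only if its mates form one. ∎

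### 6.2. The overlay functor

**Construction 6.2.** Define $O\colon\mathcal C^{\operatorname{Hom}(\mathfrak X\to\mathfrak Y)}\to\mathcal H$ on objects by $O(F)=\mathcal C^F$. For a diagram $\zeta$ on $Q$ and an object $a$, let $O\zeta(a)$ be $\zeta$ with each label replaced by its component at $a$.

For $n=2$ and diagrams $\xi,\zeta$ on intervals $W,Q$, let $O\zeta(\xi)$ be the grid they form in $W\times Q$. Its regions and edges are labeled by components. Where an $X$-strand crosses an $\eta$-strand, the label is $\eta_X$ if their co-orientations form a positive frame, and its mirror image otherwise.

**Lemma 6.3.** *$O$ is a strict functor, and $R(O\zeta)=\operatorname{eval}\zeta$.*

*Proof.* The formula holds at objects because the structure of $\operatorname{Hom}(\mathfrak X\to\mathfrak Y)$ is componentwise. For a grid, both sides are multiplicative in $\xi$ and in $\zeta$, so it suffices to consider one crossing. If both points are positively co-oriented, the formula is the definition. Reversing the point of $\xi$ is covered by (6.1). Reversing the point of $\zeta$ is covered by the fact that $(\eta^\vee)_X$ is the mate of $\eta_X^{-1}=\eta_X^\dagger$.

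By Lemma 6.1, $O\zeta$ is natural, and the graph of $\zeta$ shows that it is tame. Everything is defined stratum by stratum, so it commutes with the operations in both $W$ and $Q$. The formula also shows that $O$ preserves local relations. ∎

*Proof of Theorem B.* We show that $O$ induces an equivalence of skeletons.

*Top morphisms.* An $n$-morphism of $\operatorname{Hom}(\mathfrak X\to\mathfrak Y)$ vanishes exactly when all its components do, so $O$ is injective on each $A(c)$. Let $T$ be an $n$-field of $\mathcal H$ with boundary $O(c)$. By Lemma 6.1, $RT$ is an $n$-morphism. The one-vertex diagram with boundary $c$ and label $RT$ is sent by $O$ to a transfor with the same evaluations as $T$. So $O$ is surjective on $A(c)$.

*1-morphisms, for $n=2$.* Let $N$ be a transfor from $\mathcal C^F$ to $\mathcal C^G$, and put $\eta=RN$. Let $T(a)$ be the diagram on the bigon from $N(a)$ to $\langle\eta_a\rangle$ with one central vertex, straight edges, and label $\mathrm{id}_{\eta_a}$. Then $T$ is tame because $N$ is, and $RT$ is the identity modification. By Lemma 6.1, $T$ is a transfor from $N$ to $O\langle\eta\rangle$. It is unitary because its components are.

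*Objects.* Let $\mathcal F$ be a strict functor, and put $F=R\mathcal F\circ\langle-\rangle$. There is a canonical unitary transformation $u\colon R\mathcal F\Rightarrow R\mathcal C^F$ whose components at objects are identities. We realize it by a transfor $N$. Let each $N(a)$ be constant. For $n=1$ this already defines $N$.

For $n=2$, note that $\mathcal F$ preserves gluing and constant fields. So for a 1-field $\xi$, the diagram $\mathcal F(\xi)$ has points only where $\xi$ does. Over each point $v$ of $\xi$, with label $X$, join $\mathcal F(\xi)$ to $\mathcal C^F(\xi)$ along $\{v\}\times I$ through one vertex at $(v,0)$. Label this vertex by $u_{\langle X\rangle}$ or its mirror image, according to the co-orientation of $v$. This defines $N(\xi)$ tamely and compatibly with the operations. Multiplicativity and (6.1) give $RN=u$.

In both cases $N$ is a transfor by Lemma 6.1. It is a unitary equivalence $\mathcal F\to\mathcal C^F$, because all its values at objects are constant.

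Combining this with $\operatorname{eval}$, we have equivalences
$$\mathfrak X_{\mathcal H}\longleftarrow\mathfrak X_{\mathcal C^{\operatorname{Hom}(\mathfrak X\to\mathfrak Y)}}\longrightarrow\operatorname{Hom}(\mathfrak X\to\mathfrak Y).$$
Transfer the weight of Facts 2.1 to $\mathfrak X_{\mathcal H}$. By Proposition 3.3 and Lemma 3.5, $\mathcal H$ has a unique sphere trace for which $O$ is an isometric weak equivalence. This is the trace of [Wes], where it is defined by transport along $O$. ∎

## 7. The Unitary Cobordism Hypothesis

For a finite unitary $\mathcal C$, put
$$\mathcal R ep(\mathcal C)=\mathcal H om\big(\mathcal C^{\mathfrak X_{\mathcal C}^{\mathrm{op}}}\to\mathcal C^{n\mathsf{Hilb}}\big),$$
with the sphere trace of Theorem B. Following [Wes], $\mathcal C$ is *complete* if $\mathcal C\cong^\dagger\mathcal R ep(\mathcal C)$.

*Proof of Theorem A.* *The correspondence.* By Propositions 3.3, 3.4 and 4.2, each construction takes finite unitary objects on one side to finite unitary objects on the other. By Lemma 3.5 and Proposition 4.2, both respect isometric equivalence. The round trips are
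$$\mathfrak X_{\mathcal C^{\mathfrak X}}\cong^\dagger\mathfrak X\qquad\text{and}\qquad\mathcal C^{\mathfrak X_{\mathcal C}}\cong^\dagger\mathcal C,$$
given by Proposition 4.2 and Theorem C.

*Completeness.* Put $\mathfrak X=\mathfrak X_{\mathcal C}$. Theorem B, (2.1) and Proposition 4.2 give
$$\mathcal R ep(\mathcal C)\cong^\dagger\mathcal C^{\operatorname{Rep}(\mathfrak X^{\mathrm{op}})}\cong^\dagger\mathcal C^{\widehat{\mathfrak X}}.$$
By the correspondence, $\mathcal C$ is therefore complete if and only if $\mathfrak X\cong^\dagger\widehat{\mathfrak X}$. This holds exactly when $\mathfrak X$ is a finite $(n+1)$-Hilbert space. ∎

**Corollary 7.1.** *If two unitary disk-like 1- or 2-categories are joined by a zig-zag of unrestricted isometric weak equivalences, then they are joined by a zig-zag of strict ones.*

*Proof.* Their skeletons are isometrically equivalent by Lemma 3.5. Apply Proposition 4.2 and Theorem C. ∎
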